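\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\ex}{\operatorname{ex}}

\begin{document}
\title{Edge rings with pure resolutions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all edge rings of finite simple graphs that have a pure minimal free resolution. Apart from complete intersections, they come from folded theta graphs, from certain subdivisions of $K_4$, and from three exceptional graphs. All of them are Cohen--Macaulay. If the toric ideal is generated in one degree $q\ge3$, then purity is already decided by the first syzygies, and linear first syzygies force a hypersurface.
\end{abstract}
\maketitle

\section{Introduction}

Fix a field $K$ and a finite simple graph $G=(V,E)$, and put $S=K[y_e:e\in E]$. The \emph{toric ideal} $I_G$ is the kernel of the map $y_{\{i,j\}}\mapsto x_ix_j$, and $K[G]=S/I_G$ is the \emph{edge ring}. Write $\beta_{i,j}$ for its graded Betti numbers over $S$. The resolution is \emph{pure of type} $(d_1,\dots,d_p)$ if it has length $p$ and $\beta_{i,j}=0$ whenever $i\geq1$ and $j\ne d_i$. It is \emph{$q$-linear} if the type is $(q,q+1,\dots)$.

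Pure resolutions are the building blocks of Betti tables \cite{ES}. They have been studied for Cohen--Macaulay posets \cite{BHi}, binomial edge ideals \cite{KS} and Hibi rings \cite{Ene}. For edge rings, the linear case is settled by the following two results.

\begin{Proposition}[Ohsugi--Hibi \cite{OH}]
For connected $G$, the ring $K[G]$ has a $2$-linear resolution exactly when it is a polynomial extension of some $K[K_{2,k}]$.
\end{Proposition}

\begin{Proposition}[Mori--Ohsugi--Tsuchiya \cite{MOT}]\label{mot}
If $G$ is connected and $K[G]$ has a $q$-linear resolution with $q\ge3$, then $I_G$ is principal.
\end{Proposition}

Proposition \ref{mot} was conjectured, and proved for $q=3$, in \cite{HMT}. The bipartite case is in \cite{T}.

We solve the problem for pure resolutions of every type. The \emph{core} of $G$ is the subgraph formed by the edges that occur in a minimal binomial generator of $I_G$. The ring $K[G]$ is a polynomial extension of the edge ring of the core.

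Let $\Theta_{k,q}$ consist of $k$ internally disjoint paths of length $q$ from a vertex $s$ to a vertex $t$. We call these paths \emph{strands}. Starting from $s$, give the vertices of each strand the positions $0,\dots,q$ and its edges the positions $1,\dots,q$. For even $q$, a \emph{folding} of $\Theta_{k,q}$ is either $\Theta_{k,q}$ itself or a simple graph obtained by identifying two vertex-disjoint paths of the same length (possibly zero) so that:
\begin{itemize}
\item[(F1)] identified vertices have positions of opposite parity;
\item[(F2)] identified edges have positions of the same parity if and only if they lie on the same strand;
\item[(F3)] at most one pair of identified edges lies on two different strands.
\end{itemize}
A \emph{balanced $K_4$ of degree $q$} is a subdivision of $K_4$ in which each pair of opposite paths has total length $q$, the two paths of one pair are odd, and the other four are even. Finally, $W_4$ is the wheel with four spokes.

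\begin{Theorem}\label{main}
Let $G$ be a finite simple graph. Then $K[G]$ has a pure resolution if and only if one of the following holds.
\begin{itemize}
\item[(i)] $I_G$ is generated by a regular sequence of $c\geq0$ forms of one degree $q$. The type is $(q,2q,\dots,cq)$.
\item[(ii)] The core is a folding of $\Theta_{k,2a}$ with $k\ge3$, $a\geq1$. The type is $(2a,3a,\dots,ka)$.
\item[(iii)] The core is a balanced $K_4$ of degree $2a$. The type is $(2a,3a)$.
\item[(iv)] The core is $K_{3,3}-e$ or $W_4$. The type is $(2,3,5)$.
\item[(v)] The core is $K_{3,3}$. The type is $(2,3,4,6)$.
\end{itemize}
\end{Theorem}

We do not list the graphs in (i). For graphs with complete intersection toric ideals, see \cite{BGR,GRV}.

\begin{Corollary}\label{cm}
An edge ring with a pure resolution is Cohen--Macaulay. Whether $K[G]$ has a pure resolution does not depend on $K$.
\end{Corollary}

The proof uses only the beginning of the resolution when $q\geq3$, and gives more.

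\begin{Theorem}\label{steps}
Suppose that $I_G$ is generated in degree $q$ and is not principal.
\begin{itemize}
\item[(a)] If $q\ge3$ and $\beta_{2,j}\neq0$ for only one $j$, then the resolution is pure.
\item[(b)] If $q\ge3$, then $\beta_{2,j}\ne0$ for some $j\ge3q/2$.
\item[(c)] If $q=2$ and $\beta_{i,j}=0$ for $1\le i\le4$, $j\ne i+1$, then the core is some $K_{2,k}$ and the resolution is linear.
\end{itemize}
\end{Theorem}

Since $3q/2>q+1$, part (b) contains Proposition \ref{mot}. Its bound is attained by $\Theta_{3,q}$, up to rounding. For bipartite graphs, (c) is due to Greif and McCullough \cite{GM}. Like \cite{MOT}, we pass to induced subgraphs. In place of Ehrhart theory we use the shortest vectors of the lattice of relations.

Section \ref{s2} collects the algebraic tools and treats codimension two. Section \ref{s3} relates shortest vectors to the shape of the graph and computes the resolutions in (ii)--(v). Section \ref{s4} proves the classification.

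\section{Toric rings with pure resolutions}\label{s2}

We use the following known facts.

\begin{Lemma}\label{known}
\begin{itemize}
\item[(a)] If $H$ is an induced subgraph of $G$, then $\beta_{i,j}(K[H])\le\beta_{i,j}(K[G])$ \cite[Corollary 2.5]{OHH}.
\item[(b)] A Cohen--Macaulay ring $S/I$ with a pure resolution of type $(d_1,\dots,d_c)$ has $\beta_{i,d_i}=\prod_{j\ne i}d_j/|d_j-d_i|$ \cite{HK}.
\item[(c)] Let $M$ be a $2\times k$ matrix of forms of degree $a\geq1$. If its ideal $I_2(M)$ of $2$-minors has height $k-1$, then $S/I_2(M)$ is Cohen--Macaulay with a pure resolution of type $(2a,\dots,ka)$ \cite[Section 2]{BV}.
\item[(d)] If $G$ is connected and $I_G$ is generated by quadrics, then $K[G]$ is normal \cite[Section 1]{OH}, hence Cohen--Macaulay \cite[Theorem 6.3.5]{BH}.
\item[(e)] If $J\subset I$ are generated by quadrics, then $\beta_{i,i+1}(S/J)\le\beta_{i,i+1}(S/I)$. Indeed, the latter is the dimension of the kernel of the Koszul map $\bigwedge^{i-1}S_1\otimes I_2\to\bigwedge^{i-2}S_1\otimes S_3$.
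\end{itemize}
\end{Lemma}

Let $\partial:\ZZ^E\to\ZZ^V$ send each edge to the sum of its ends. Elements of $L_G=\ker\partial$ are called \emph{relations}. The rank $c(G)$ of $L_G$ is the height of $I_G$. For $u\in\ZZ^E$, let $u^+$ and $u^-$ be its positive and negative parts, and call $\|u\|=\sum_e|u_e|$ its \emph{length}. A relation $u$ gives a binomial $f_u=y^{u^+}-y^{u^-}$ of degree $\|u\|/2$, and these binomials generate $I_G$.

\emph{From now on, except in Section \ref{examples}, $I_G$ is generated in a single degree $q\ge2$.} Thus every nonzero relation has length at least $2q$. Those of length $2q$ are called \emph{minimal}. Their binomials generate $I_G$, so they generate $L_G$. By Lemma \ref{known}(a), the same holds for every induced subgraph.

A \emph{triple} consists of three relations $P_1,P_2,P_3$ whose pairwise differences are minimal. Subtract their coordinatewise median to get vectors $A_1,A_2,A_3$. No two of these have the same nonzero sign on any edge. Hence $\|A_i\|+\|A_j\|=2q$ for $i\neq j$, and so $\|A_i\|=q$. Since $\partial A_i$ does not depend on $i$, neither does $p=\|A_i^+\|$. We call $p$ the \emph{weight} of the triple. The binomials $f_{P_i-P_j}$ are the $2$-minors of
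\begin{equation}\label{matrix}
M=\begin{pmatrix}y^{A_1^+}&\cdots&y^{A_k^+}\\ y^{A_1^-}&\cdots&y^{A_k^-}\end{pmatrix}
\end{equation}
with $k=3$.

\begin{Lemma}\label{triple}
If $p\in\{0,q\}$, then $I_2(M)$ is generated by two elements. Otherwise it has three minimal generators and two minimal syzygies, of degrees $q+p$ and $2q-p$. In that case the minimal generators of $I_G$ have nonzero syzygies of both degrees.
\end{Lemma}

\begin{proof}
In the first case one row of $M$ is $(1,1,1)$. In general, the minors have least degree in the prime ideal $I_G$, so they are irreducible and $I_2(M)$ has height two. In the second case its Hilbert--Burch resolution is minimal. The three minors are then linearly independent, so they belong to a minimal generating set of $I_G$.
\end{proof}

Resolutions of lattice ideals of codimension two were described by Peeva and Sturmfels \cite{PS}. The case we need follows directly from Minkowski's parity argument for shortest vectors.

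\begin{Lemma}\label{two}
Suppose that $c(G)=2$ and $I_G$ is not a complete intersection. Then the minimal relations are the six differences of one triple. Its weight satisfies $0<p<q$, and $I_G=I_2(M)$.
\end{Lemma}

\begin{proof}
A minimal relation does not lie in $2\ZZ^E$. Suppose that $u\ne\pm v$ are minimal and congruent modulo $2L_G$. Then
\[
4q\le\Big\|\frac{u+v}2\Big\|+\Big\|\frac{u-v}2\Big\|=\sum_e\max(|u_e|,|v_e|).
\]
So $u$ and $v$ have disjoint supports, which gives the contradiction $u\in2\ZZ^E$. Hence there are at most three pairs of minimal relations. By hypothesis there are exactly three, say $\pm u,\pm v,\pm w$.

Any two of $u,v,w$ form a basis of $L_G$. If, say, $u,v$ did not, then some nonzero $\lambda u+\mu v$ with $|\lambda|,|\mu|\le1/2$ would be a relation. Its length forces $|\lambda|=|\mu|=1/2$, which was just excluded. After changing signs, therefore, $u+v+w=0$. Apply Lemma \ref{triple} to $0,u,u+v$.
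\end{proof}

\section{Relations and edge rings}\label{s3}

\subsection{Minimal relations and induced subgraphs}

Let $G$ have $n$ vertices and $m$ edges. Then $c(G)-(m-n)$ is the number of bipartite components. Put $\ex(G)=\sum_v(\deg v-2)=2(m-n)$. For connected $G$,
\begin{equation}\label{excess}
\ex(G)=\begin{cases}2c(G)-2&\text{if $G$ is bipartite,}\\2c(G)&\text{otherwise.}\end{cases}
\end{equation}
The core is the union of the supports of the relations, so it has no vertex of degree less than two. We say that $G$ \emph{is a core} if it equals its core. A \emph{branch vertex} has degree at least three. A \emph{thread} is a path or cycle whose ends are branch vertices and whose inner vertices have degree two.

The entries of a relation on the edges at a vertex sum to zero. Hence, for a vertex $v$ of the core,
\begin{equation}\label{drop}
1\le c(G)-c(G-v)\le\deg v-1 .
\end{equation}

The \emph{vector} of a walk $(e_1,\dots,e_\ell)$ is $e_1-e_2+e_3-\cdots\in\ZZ^E$. Every $A\in\ZZ^E$ is a sum, without cancellation, of signed vectors of $\|\partial A\|/2$ walks and of some even closed walks. To see this, pair positive with negative edges at each vertex as far as possible.

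\begin{Lemma}\label{circuit}
The support of a minimal relation is an even cycle, or two odd cycles with one common vertex, or two disjoint odd cycles joined by a path. Its entries are $\pm1$ on the cycles and $\pm2$ on the path.
\end{Lemma}

\begin{proof}
By minimality, the relation is the vector of a closed walk $\Gamma$ of length $2q$ with no proper even closed subwalk. Thus $\Gamma$ visits each vertex at most twice. If it is not a cycle, then choosing shortest closed subwalks twice gives $\Gamma=CW_1C'W_2$ with odd cycles $C,C'$.

The even closed walk $W_1W_2$ is shorter than $\Gamma$, so its vector is zero. Hence $W_1$ and $W_2$ use the same edges. It follows that $W_1$ is a path, $W_2$ is its reverse, and each cycle meets $W_1$ only in the corresponding end. Reversing $C$ preserves the vector and changes the parity of the positions of its other vertices. A further common vertex of $C$ and $C'$ would therefore give a proper even closed subwalk.
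\end{proof}

\begin{Lemma}\label{find}
Let $G$ have no $4$-cycle. If its minimum degree is $\delta\ge3$, then $c(G)>\delta$. If $c(G)\ge2$, then some induced subgraph $H$ has $c(H)=2$.
\end{Lemma}

\begin{proof}
Two vertices have at most one common neighbor, so $n\ge\delta^2-\delta+1$. For $\delta\geq3$ this gives $c(G)\ge n(\delta-2)/2>\delta$. Now take a smallest induced subgraph $H$ with $c(H)\ge2$. By \eqref{drop} and the first assertion, it has a vertex of degree two. Then \eqref{drop} gives $c(H)=2$.
\end{proof}

\subsection{Columns}

We consider the condition
\begin{itemize}
\item[$(*)$] there is a $d<2q$ such that $\beta_{2,j}=0$ for all $j\ne d$.
\end{itemize}
It passes to induced subgraphs and to cores. It fails for a complete intersection of height at least two. It also fails when $I_G$ is the sum of two nonzero ideals in disjoint sets of variables. In particular, a core satisfying $(*)$ is connected.

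Let $\gamma\in\ZZ^V$ have coordinate sum zero. A \emph{column of type $\gamma$} is a vector $A\in\ZZ^E$ with $\partial A=\gamma$ and $\|A\|=q$. If one exists, then $\|A^+\|=\|A^-\|=q/2$ and $\gamma\ne0$. We call $\gamma$ \emph{complete} if every minimal relation is a difference of columns of type $\gamma$.

\begin{Lemma}\label{col}
\begin{itemize}
\item[(a)] Two distinct columns of one type never have the same nonzero sign on an edge, and their difference is minimal.
\item[(b)] The columns of one type are linearly independent. So there are at most $c(G)+1$ of them, with equality if the type is complete and $c(G)\geq1$.
\item[(c)] If $\gamma$ is complete and $\gamma'$ has three columns, then $\gamma'=\pm\gamma$.
\item[(d)] If $G$ is a core and $\gamma$ is complete, then a vertex of degree two lies on exactly one column of type $\gamma$.
\end{itemize}
\end{Lemma}

\begin{proof}
(a) The difference is a nonzero relation, so it has length at least $2q$.

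(b) Write a linear dependence as $\sum_{i\in X}n_iA_i=\sum_{j\in Y}n_jA_j$, with $X,Y$ disjoint and all coefficients positive. By (a), both sides are zero. Applying $\partial$ shows that $X$ and $Y$ are empty.

(c) The differences of the three columns are differences of columns of type $\gamma$. By (b), the three columns are a translate of three columns of type $\gamma$ or $-\gamma$. Both sets have median zero by (a), so they coincide.

(d) For such a vertex $z$, the lattice $L_{G-z}$ has rank $c(G)-1$. It is generated by differences of columns avoiding $z$. If $c(G)\geq2$, then at least $c(G)$ columns avoid $z$, as required. We use (d) only in this case, and assert it only for $c(G)\ge2$.
\end{proof}

\begin{Lemma}\label{fold}
Let $G$ be a core with $k=c(G)+1\ge3$ columns of type $\gamma$, where $\|\gamma\|=2$.
\begin{itemize}
\item[(a)] If $k\ge4$, then one column is a path of length $q$ whose inner vertices have degree two and lie on no other column.
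\item[(b)] If $\gamma$ is complete, then $G$ is a folding of $\Theta_{k,q}$ whose strands give the columns.
\end{itemize}
\end{Lemma}

\begin{proof}
A column is too short to contain a relation. So the columns are the vectors of $k$ walks of length $q$ with the same ends. They define a graph homomorphism $\varphi:\Theta_{k,q}\to G$. It is onto, because their differences span $L_G\otimes\mathbb Q$.

Any two vertices of $\Theta_{k,q}$ lie on a cycle, and this cycle maps to a closed walk whose vector is minimal. Therefore distinct vertices with positions of equal parity have distinct images. So each vertex and edge of $G$ has at most two preimages. Let $D$ be the subgraph formed by those with two. Its preimage is a two-sheeted covering of $D$. Conditions (F1) and (F2) hold, the latter by Lemma \ref{col}(a) and because there is no cancellation within a column.

Vertices in odd position have degree two, so $D$ has maximum degree at most two. An even cycle in $D$ would lift to two disjoint cycles, which $\Theta_{k,q}$ does not contain. An odd cycle would lift to a cycle whose image has vector zero. Hence $D$ is a union of paths. Moreover,
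\[
k-1=c(G)\ge m-n=k-2+|V(D)|-|E(D)|.
\]
Thus $D$ is empty or a single path, which lifts to two disjoint paths. If $D$ has no edge, both assertions are clear.

Label each edge of $D$ by the pair of strands containing its preimages. Along $D$, the label can change only at $\varphi(s)$ or $\varphi(t)$. Suppose that $\varphi(s)$ is an inner vertex of $D$. The two lifted edges at $s$ lie on different strands and have odd position. The two at the other preimage lie on one strand $i$, and one of them has odd position. By (F2), the labels are $\{i,i\}$ and $\{i,j\}$ for some $j\ne i$. The same holds at $\varphi(t)$. So at most three strands occur in labels, which proves (a).

For (b), cut $D$ at $\varphi(s)$ and $\varphi(t)$ into at most three segments. Inner vertices of a segment have degree two in $G$. By Lemma \ref{col}(d), a segment labelled by two different strands is a single edge. So (F3) can fail only if the labels are $\{i,j\},\{i,i\},\{i,j'\}$ in this order.

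In that case the middle segment has two disjoint lifts on strand $i$. One starts at $s$ and does not reach $t$. It ends at the preimage of $\varphi(t)$ in odd position, so its last edge has odd position. The other lift ends at $t$, with an edge of even position. This contradicts (F2).
\end{proof}

\begin{Lemma}\label{base}
Let $G$ be a core with $c(G)=2$ satisfying $(*)$. Then $q$ is even, $d=3q/2$, and there is a complete type $\gamma$. Either $\|\gamma\|=2$ and $G$ is a folding of $\Theta_{3,q}$, or $\gamma$ has four nonzero entries, all $\pm1$, and $G$ is a balanced $K_4$. At most one edge lies on two columns.
\end{Lemma}

\begin{proof}
By Lemmas \ref{triple} and \ref{two}, we have $q+p=2q-p=d$. So $A_1,A_2,A_3$ are the columns of a complete type $\gamma$. By Lemma \ref{col}(a), each vertex in the support of $\gamma$ is a branch vertex. Also $\ex(G)\le4$.

\emph{An edge $e$ on which a column has entry $\pm2$ is a bridge.} Say the column is $A_1$. By Lemma \ref{circuit}, $A_2$ and $A_3$ vanish on $e$, so every relation is even on $e$. The support of $A_1-A_2$ contains an odd cycle $C$ avoiding $e$. If $e$ lay on a cycle, then this cycle, either alone or joined to $C$, would give a relation that is odd on $e$. So $e$ is a bridge. The connected support of $A_2-A_3$ avoids $e$ and contains the support of $\gamma$. Thus $\gamma$ vanishes on one side of $e$. That side contains a branch vertex, since $G$ has no vertex of degree one.

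Suppose that $|\gamma_w|\ge2$, and that $j$ columns have an entry $\pm2$ at $w$. Then $\deg w\ge6-j$, and the $j$ bridges lead to $j$ further branch vertices on which $\gamma$ vanishes. These vertices and $w$ contribute at least four to $\ex(G)$. So $\gamma$ is supported on $w$ alone, which is impossible. Hence $\gamma$ has two or four nonzero entries, all $\pm1$. If there are two, apply Lemma \ref{fold}(b).

If there are four, then these vertices have degree three and there are no other branch vertices. So no column has an entry $\pm2$. At each branch vertex $w$, every column has exactly one edge with the sign of $\gamma_w$, and therefore none with the opposite sign. Thus every thread lies on exactly one column. The threads form a properly $3$-edge-colored cubic multigraph on four vertices, in which any two colors form a connected graph. This is $K_4$. A thread is odd exactly when $\gamma$ has equal signs at its ends, so $G$ is balanced.
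\end{proof}

\subsection{Resolutions of the listed graphs}\label{examples}

\begin{Proposition}\label{conv}
The graphs in Theorem \ref{main}(ii)--(v) have Cohen--Macaulay edge rings with pure resolutions of the stated types.
\end{Proposition}

\begin{proof}
For a folding, let $A_1,\dots,A_k$ be the vectors of the images of the strands. For a balanced $K_4$, let $k=3$ and take the three pairs of opposite paths. Choose their alternating signs so that $\partial A_i$ is $1$ at the ends of one odd path and $-1$ at the ends of the other. In both cases $c(G)=k-1$, the vector $\partial A_i$ is independent of $i$, and all entries of \eqref{matrix} have degree $a$. No variable divides two entries, with at most one exception. The exception divides exactly two entries, in different rows and columns.

Each $A_i$ has an entry $\pm1$ on an edge where the others vanish. For a folding, failure would put a whole strand into one of the two identified paths. The other path would then have length at least $2a$ and avoid $s$ and $t$, which is impossible. Hence the $A_i-A_j$ generate a saturated lattice of rank $k-1$, which must be $L_G$.

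We claim that the locus in $V(I_2(M))$ where some entry vanishes has codimension at least $k$. If a whole row vanishes, then $k$ variables vanish. Otherwise some $r$ columns vanish, with $1\le r<k$, and the remaining columns have no zero entry. The former force at least $r+1$ variables to vanish. The latter impose $k-r-1$ independent conditions on other variables. This proves the claim.

Every component of $V(I_2(M))$ has codimension at most $k-1$, and the part where no entry vanishes has codimension exactly $k-1$. So Lemma \ref{known}(c) applies, and no associated prime of $I_2(M)$ contains a variable. Since $I_2(M)$ and $I_G$ agree after inverting the variables, they are equal.

The ideal of $K_{3,3}$ is generated by the $2$-minors of a generic $3\times3$ matrix $(y_{ij})$. Its resolution is the Gulliksen--Neg\aa rd complex \cite[Section 2]{BV}, of type $(2,3,4,6)$. If the edge of $y_{33}$ is deleted, the ideal has height three and is generated by the five minors not involving $y_{33}$. These are the $4$-Pfaffians of the alternating $5\times5$ matrix whose rows above the diagonal are
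\[
(0,y_{11},y_{12},y_{13}),\quad(y_{21},y_{22},y_{23}),\quad(0,y_{31}),\quad(y_{32}).
\]
The Buchsbaum--Eisenbud theorem \cite[Theorem 3.4.1]{BH} gives the type $(2,3,5)$. Identifying the two vertices of degree two turns $K_{3,3}-e$ into $W_4$. The two lattices of relations are nested, saturated and of rank three, so they are equal.
\end{proof}

\section{Graphs with pure resolutions}\label{s4}

\subsection{Complete intersections}

\begin{Proposition}\label{ci}
If $\beta_{2,j}=0$ for all $j<2q$, then $I_G$ is a complete intersection.
\end{Proposition}

\begin{proof}
Fix a minimal binomial generating set $\mathcal F$. Its members supported on an induced subgraph minimally generate the ideal of that subgraph.

No two members have, up to sign, the form $f=yg-y'g'$ and $f'=yh-y'h'$ with variables $y,y'$. Indeed, we would have $hf-gf'=y'(gh'-hg')$, and $gh'-hg'\in I_G$ since $I_G$ is prime. Expressing it through $\mathcal F$ gives a syzygy of degree $2q-1$. Its coefficient at $f$ is congruent to $h$ modulo $y'$, so it is nonzero.

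Let $G$ be a counterexample with the fewest vertices, so that $|\mathcal F|>c(G)$ and every vertex lies in the core. Let $v$ have minimum degree $\delta$. By \eqref{drop}, the number $|\mathcal F|-c(G-v)$ of members through $v$ is at least two. The preceding paragraph gives $\delta\ge3$.

In a proper induced subgraph $H$, the number of members through a non-isolated vertex $w$ is
\begin{equation}\label{through}
c(H)-c(H-w)\le\deg_Hw-1.
\end{equation}
Let $G-v$ have $n'=n-1$ vertices and $m'\ge\delta(n-2)/2$ edges. If every member has at least $\nu$ vertices, then summing \eqref{through} gives
\begin{equation}\label{count}
\nu(m'-n')\le2m'-n'.
\end{equation}

\smallskip\noindent\textbf{Case 1.} ($q\ge3$.)
By Lemma \ref{circuit} we may take $\nu=5$, and a member with five vertices has a vertex of degree four. Now \eqref{count} gives $n\le10$. Equality would force $G$ to be cubic and all members in $G-v$ to have five vertices, which is impossible. A graph with $n\le9$ vertices and no $4$-cycle has fewer than $3n/2$ edges \cite{CFS}. This contradicts $\delta\ge3$.

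\smallskip\noindent\textbf{Case 2.} ($q=2$.)
By Lemma \ref{known}(e), $G$ contains no $K_{2,3}$. With $\nu=4$, \eqref{count} gives $m'\le3n'/2$. If $\delta\geq4$, this forces $G=K_5$. Hence $\delta=3$.

Members through $v$ use different pairs of edges at $v$. Two of them already show that $c(G-v)=c(G)-2$, so there are three. Let $x_1,x_2,x_3$ be the neighbors of $v$. For $\{i,j,l\}=\{1,2,3\}$, let $w_i\ne v$ be the unique other common neighbor of $x_j$ and $x_l$. By \eqref{through}, the vertices $v,x_i,w_i$ exhaust $V$.

Call $w_i$ \emph{new} if $w_i\ne x_i$. A new $w_i$ is adjacent neither to $v$ nor, since there is no $K_{2,3}$, to $x_i$. So the new vertices are distinct, and each is adjacent to another new vertex. There are three possibilities.

If there is no new vertex, then $G=K_4$, whose ideal is a complete intersection.

If there are two, then $G$ contains a wheel with five spokes. Its five perfect matchings give a linear syzygy among its five quadrics, a contradiction.

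If there are three, we may assume that $w_1$ is adjacent to $w_2$ and $w_3$. The triangles $w_1x_2w_3$ and $w_1x_3w_2$ cannot form an induced subgraph, since its ideal would be generated by a cubic. So $x_2x_3$ or $w_2w_3$ is an edge. As $m'\le9$, there are no further edges. Accordingly, $G-x_1$ or $G-v$ is a triangle with a path of length two attached along each side. This graph has exactly two perfect matchings, and they are disjoint. Their difference is a minimal generator of degree three, a contradiction.
\end{proof}

\subsection{Generators of degree at least three}

The main difficulty is in codimension three.

\begin{Lemma}\label{three}
Let $q\ge3$, and let $G$ be a core with $c(G)=3$ satisfying $(*)$. Then there are four columns of one type $\gamma$, where $\gamma$ has two or four nonzero entries, all $\pm1$.
\end{Lemma}

\begin{proof}
By Lemmas \ref{find} and \ref{base}, $q\ge4$ is even and $d=3q/2$. By \eqref{excess}, $G$ has at most six branch vertices, and hence at most nine threads. For a vertex $z$ of degree two, let $\lambda_z:L_G\to\ZZ$ be the coordinate of an edge at $z$. Its kernel is $L_{G-z}$. Lemmas \ref{base} and \ref{col}(d), applied to the core of $G-z$, show the following.
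\begin{itemize}
\item[(A)] If $u,u'\in L_{G-z}$ are independent and minimal, then $u+u'$ or $u-u'$ is minimal.
\item[(B)] A triple in $L_{G-z}$ takes three different values on at most one edge. Both ends of such an edge are branch vertices.
\end{itemize}

\smallskip\noindent\textbf{Step 1.} \emph{The $\lambda_z$ have no common kernel.}
Otherwise the subgraph induced on the branch vertices has a minimal relation $u$. By Lemma \ref{circuit}, $q=4$ and the support of $u$ consists of two triangles joined by an edge. The rest of $G$ consists of two threads, which join the four vertices off this edge in pairs. Neither is a single edge, since there is no $4$-cycle.

Delete an inner vertex of one thread. Then $u$ is the difference of two of the three columns, and the other thread lies on the third. So both threads have length at most four. There is no even cycle shorter than eight. Therefore each thread joins the two triangles and has length exactly four. Together with one edge of each triangle, they form an induced $10$-cycle. This contradicts $q=4$.

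\smallskip\noindent\textbf{Step 2.} \emph{There are four relations whose differences are all minimal.}
Choose $z_1,z_2,z_3$ with independent $\lambda_{z_i}$. For $\{i,j,l\}=\{1,2,3\}$, let $u_i$ be a minimal relation generating $L_{G-z_j-z_l}$. By (A), we can choose signs so that either all $u_i-u_j$ or all $u_i+u_j$ are minimal. In the second case
\[
\sum_{i<j}\|u_i+u_j\|-\sum_i\|u_i\|=0 .
\]
Compute this sum edge by edge. Each of the six edges at the $z_i$ contributes at least $1$. Minimal relations have entries of absolute value at most two. So a contribution is negative only if the three values are $\pm(1,1,-1)$ in some order, and it is then $-1$. On such an edge, one of the triples $\{0,u_i,-u_j\}$ with $i<j$ takes three values. By (B) there are at most three such edges, a contradiction.

Hence $P_0=0$ and $P_i=u_i$ have minimal differences. Property (B) applies to the three triples containing $P_0$.

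\smallskip\noindent\textbf{Step 3.} \emph{Counting level sets.}
For $\emptyset\ne X\subsetneq\{0,1,2,3\}$, let $\sigma(X)$ be the number of pairs $(e,r)\in E\times\ZZ$ with $\{i:(P_i)_e>r\}=X$. We then say that $e$ \emph{carries} $X$. An edge carries at most two sets, counted with multiplicity, and they are nested.

For $i\ne j$, the triple omitting $P_j$ has weight $p=\sigma(\{i\})+\sigma(\{i,j\})$. The same sum over the complementary sets is $q-p$. The two edges at $z_i$ carry $\{i\}$ and its complement, so $0<p<q$ for all four triples. By Lemma \ref{triple} and $d=3q/2$, we get $p=q/2$. It follows that $\sigma$ takes one value $\tau$ on the six sets of size two. On the other eight sets it takes the value $\kappa=q/2-\tau\ge1$.

If $\tau=0$, then on every edge the two middle values of the $P_i$ agree. Subtracting this value gives four columns. Three of them are the columns of a triple in $G-z_1$, so Lemma \ref{base} describes their type. It remains to exclude $\tau>0$.

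\smallskip\noindent\textbf{Step 4.} \emph{No edge at a vertex $z$ of degree two carries a set of size two.}
Suppose that one does. By (B), the $P_i$ take only two values on it. So $u_i$ and $u_j-u_l$ lie in $L_{G-z}$ for some ordering $i,j,l$. By (A), some signed sum of $P_0,\dots,P_3$ with two plus and two minus signs is minimal.

In this sum, each carried set of size one or three contributes $\pm1$, two of the sets of size two contribute $\pm2$, and the others contribute zero. Contributions on one edge can cancel only if the edge carries sets of sizes one and three. Let $\nu$ be the number of these edges. Then
\[
4\kappa+4\tau=2q\ge8\kappa+4\tau-2\nu,
\]
so $\nu\ge2\kappa$. On each such edge, a triple containing $P_0$ takes three values. So $\nu\le3$ by (B), and $\kappa=1$. But such an edge carries $\{i\}$ or its complement for some $i\ne0$, and it is not an edge at $z_i$. This gives $\kappa\ge2$, a contradiction.

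\smallskip\noindent\textbf{Step 5.}
Suppose that $\tau>0$. The six sets of size two are carried by six different edges, each of which is a thread by Step 4. Together with the threads through $z_1,z_2,z_3$, they make up $G$. The thread through $z_i$ carries only $\{i\}$ and its complement. So $\{0\}$ and its complement are carried by two different ones among the six edges. On each of these two edges, two of the three triples containing $P_0$ take three values. This contradicts (B).
\end{proof}

\begin{Proposition}\label{high}
Let $q\ge3$, and let $G$ be a core with $c=c(G)\ge2$ satisfying $(*)$. Then $q$ is even, and $G$ is a balanced $K_4$ or a folding of $\Theta_{c+1,q}$. In the latter case it has a complete type $\gamma$ with $\|\gamma\|=2$.
\end{Proposition}

\begin{proof}
We use induction on $c$, starting with Lemma \ref{base}. By Lemma \ref{find}, $q$ is even. Let $c\ge3$. We first find $c+1$ columns of a type $\gamma$ as in Lemma \ref{three}. That lemma does this for $c=3$, so let $c\ge4$.

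Let $v$ have minimum degree $\delta$, and let $H$ be the core of $G-v$. By \eqref{drop} and Lemma \ref{find}, $2\le c(H)<c$, so the induction hypothesis applies to $H$. Let $N$ be the number of vertices of degree two in $H$.

If $H$ is bipartite, it is some $\Theta_{k,q}$ and $N\ge9$. Otherwise $N\ge4$, for two reasons. First, $H$ has at most four branch vertices: in a folding, $\ex(H)\le2k-2$ and the images of $s,t$ have degree at least $k$. Second, $H$ has at least eight vertices. With fewer it would have no even cycle, so $c(H)\geq2$ would force its blocks to be three triangles. This gives a relation of length six.

By \eqref{excess} and \eqref{drop},
\[
(N+1)(\delta-2)\le\ex(G)-\ex(H)\le\begin{cases}2\delta&\text{if $H$ is bipartite,}\\2\delta-2&\text{otherwise.}\end{cases}
\]
This forces $\delta=2$. The upper bound is then smaller than $N$, so some vertex $w$ of $H$ has degree two in $G$.

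Since $c(H)=c-1\ge3$, the graph $H$ has a complete type $\gamma$ with $\|\gamma\|=2$ and $c$ columns. By Lemma \ref{col}(d), exactly $c-1\geq3$ of these avoid $w$. By induction and Lemma \ref{col}(c), $\gamma$ is complete for $G-w$. So $c$ columns avoid $w$, and $G$ has $c+1$ columns of type $\gamma$.

Now let $c\geq3$ again. Suppose that $\gamma$ has four nonzero entries. Each column consists of two walks that pair the four vertices. Among four columns, two give the same pairing. Their difference then splits into two nonzero relations of total length $2q$, which is impossible. So $\|\gamma\|=2$.

We show that $\gamma$ is complete. Take the column $A$ of Lemma \ref{fold}(a) and an inner vertex $z$ of it. Let $u$ be minimal. On the path $A$, it equals $\mu A$ for an integer $\mu$. Since $\|u\|=2q$ and $2A\notin L_G$, we have $|\mu|\le1$. If $\mu=\pm1$, then $A-\mu u$ is a column of type $\gamma$. If $\mu=0$, then $u\in L_{G-z}$. The graph $G-z$ contains the other $c\geq3$ columns, so $\gamma$ is complete for it by induction and Lemma \ref{col}(c). In both cases $u$ is a difference of columns. Lemma \ref{fold}(b) finishes the proof.
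\end{proof}

\subsection{Quadratic generators}

In this subsection $q=2$, and $G$ is a core with $c(G)\ge2$ satisfying $(*)$. Every edge lies on a $4$-cycle. Since each $4$-cycle lies in one block, $(*)$ implies that $G$ is $2$-connected.

Let $v$ have minimum degree $\delta$, and let $H$ be the core of $G-v$. If $\delta\ge3$, then $G-v$ is connected with minimum degree at least two. So \eqref{excess} leaves three possibilities:
\begin{itemize}
\item[(E1)] $H$ is empty and $G-v$ is an odd cycle;
\item[(E2)] $G-v=H$;
\item[(E3)] $H$ is bipartite, $G-v$ is not, and $G-v$ arises from $H$ by adding either a path between two vertices, or a cycle attached directly or by a path.
\end{itemize}
Write the two sides of $K_{2,k}$ as $\{s,t\}$ and $\{w_1,\dots,w_k\}$. Let $\Lambda_k$ be $K_{2,k}$ with a new vertex joined to $w_1$ and $w_2$. Thus $\Lambda_3=K_{3,3}-e$.

\begin{Lemma}\label{extend}
If $H$ is empty or $H=K_{2,k}$ with $k\ge2$, then $G$ is $K_{2,k+1}$, $W_4$, $K_{3,3}$, or $\Lambda_k$ with $k\ge3$.
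\end{Lemma}

\begin{proof}
Let $\delta=2$. Then $H$ is not empty. If only one $4$-cycle passed through $v$, its binomial would be a nonzerodivisor modulo $I_{G-v}S$, giving $\beta_{2,4}\ne0$. So the neighbors of $v$ have at least two common neighbors in $G-v$, and all $4$-cycles through $v$ lie in $H$ apart from $v$. Hence $G$ is $K_{2,k+1}$ or $\Lambda_k$.

Let $\delta\ge3$. In each of (E1)--(E3), $G-v$ has a vertex of degree two. All such vertices are adjacent to $v$, so $\delta=3$ and there are at most three of them. Thus (E1) gives $K_4$, which is a complete intersection, and (E2) gives $K_{3,3}$. In (E3), an attached cycle would leave at least four vertices of degree two. So a path $P$ is added.

If $k=2$, then $P$ is a diagonal, or has length two and joins adjacent vertices. The first case gives $W_4$. The second gives the triangular prism. It has three $4$-cycles and codimension three, so it is a complete intersection, which is excluded.

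Let $k\ge3$. Each edge of $P$ lies on a $4$-cycle through $v$. If $P$ joins $s$ and $t$, then the neighbors of $v$ are $w_1,w_2,w_3$, and $P$ is an edge on no $4$-cycle. So we may assume that $P$ starts at $w_1$. Its first edge shows that $v$ is adjacent to $w_1$, $s$ or $t$. Hence $G-v$ has at most two vertices of degree two. Since $G-v$ is not bipartite, this forces $P$ to be a single edge, say $w_1w_2$.

Up to symmetry, $v$ is now adjacent to $w_1$, $s$ and $w_3$, and $k=3$. Then $G-t$ has two $4$-cycles and codimension two. It is a complete intersection, which is excluded.
\end{proof}

\begin{Proposition}\label{quad}
If the resolution of $K[G]$ is pure, then $G$ is $K_{2,k}$ with $k\geq3$, $K_{3,3}-e$, $W_4$ or $K_{3,3}$.
\end{Proposition}

\begin{proof}
We use induction on $c(G)$. For $k\ge4$, the graph $\Lambda_k$ has induced subgraphs $K_{2,4}$ and $\Lambda_3$. These give $\beta_{3,4}\ne0$ and $\beta_{3,5}\ne0$, so its resolution is not pure. By Lemma \ref{extend}, it remains to exclude $H=K_{3,3}-e$, $W_4$ and $K_{3,3}$. In the first two cases $\beta_{3,4}=0$, so $G$ contains no $K_{2,4}$ by Lemma \ref{known}(e).

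\smallskip\noindent\textbf{Case 1.} ($\delta\le3$.)
The ring $K[G]$ is Cohen--Macaulay by Lemma \ref{known}(d). By \eqref{drop}, its type extends that of $K[H]$ by one or two entries. Lemma \ref{known}(b) gives the last Betti number:
\[
\begin{array}{c|c|c}
\text{type}&\text{last Betti number}&\text{values}\ge1\\ \hline
(2,3,5,x)&\frac{30}{(x-2)(x-3)(x-5)}&\frac52\\[4pt]
(2,3,5,x,y)&\frac{30x}{(y-2)(y-3)(y-5)(y-x)}&\frac92,\ 1,\ \frac73,\ \frac{10}7\\[4pt]
(2,3,4,6,x)&\frac{144}{(x-2)(x-3)(x-4)(x-6)}&\frac{12}5\\[4pt]
(2,3,4,6,x,y)&\frac{144x}{(y-2)(y-3)(y-4)(y-6)(y-x)}&\frac{21}5,\ \frac{64}{35}
\end{array}
\]
All four expressions are less than $1$ when the last degree is at least $10$, so this is a finite check. The only integer value occurs for the type $(2,3,5,6,8)$, where $\beta_{1,2}=10$. So $\delta=3$, the graph $H$ is $K_{3,3}-e$ or $W_4$, and at least five $4$-cycles pass through $v$.

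Two neighbors of $v$ have at most two common neighbors in $G-v$. Hence at least two of the three pairs have exactly two, and each such pair is opposite on a $4$-cycle of $H$.

If $H=K_{3,3}-e$, then the neighbors of $v$ form one side of $H$, and two of them have three common neighbors. This is a contradiction. If $H=W_4$, then they are the hub and two rim vertices. Opposite rim vertices have three common neighbors, and adjacent ones give an induced $K_4$. Both are excluded.

\smallskip\noindent\textbf{Case 2.} ($\delta\ge4$.)
Now $G-v$ has minimum degree at least three. By (E2) and (E3), it is $W_4$, $K_{3,3}$, or $K_{3,3}$ with one more edge. It has vertices of degree three, so $\delta=4$ and all of them are adjacent to $v$.

For $W_4$ this produces a $K_{2,4}$. The graph $K_{3,3}$ has too many such vertices. In the last case, let the sides be $\{a_1,a_2,a_3\}$ and $\{b_1,b_2,b_3\}$, with extra edge $a_1a_2$. Then $a_1,a_2,b_1,a_3,v$ induce two triangles with one common vertex. This gives a cubic minimal generator, a contradiction.
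\end{proof}

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cm}]
The listed rings are Cohen--Macaulay and have pure resolutions, by the Koszul complex and Proposition \ref{conv}.

Conversely, let the resolution be pure, with $q=d_1$. We may replace $G$ by its core. If $c(G)\le1$, then (i) holds. If $d_2\ge2q$, then (i) holds by Proposition \ref{ci}. Otherwise $(*)$ holds. Propositions \ref{high} and \ref{quad} then give one of (ii)--(v), since $K_{2,k}=\Theta_{k,2}$.

The number and the degrees of the minimal generators of a toric ideal do not depend on $K$. So none of (i)--(v) depends on $K$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{steps}]
Part (a) follows from Propositions \ref{ci}, \ref{high} and \ref{conv}.

For (b), Lemma \ref{find} gives an induced subgraph of codimension two. If its ideal is a complete intersection, it has a minimal syzygy of degree $2q$. Otherwise Lemmas \ref{triple} and \ref{two} give two minimal syzygies whose degrees add up to $3q$. Apply Lemma \ref{known}(a).

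For (c), pass to the core and use induction on $c(G)$. The core of $G-v$ is empty or some $K_{2,k}$, so Lemma \ref{extend} applies. The graphs $W_4$ and $\Lambda_k$ with $k\ge3$ have $\beta_{3,5}\ne0$, and $K_{3,3}$ has $\beta_{4,6}\ne0$. Hence $G=K_{2,k+1}$.
\end{proof}

\end{document}
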